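\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathbb{D}}

\title{A Gap Theorem for Intersection Graphs of Rays and Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recognizing intersection graphs of rays or segments is complete for the existential theory of the reals. We prove that the hardness persists across a wide gap. With $k=N^{1/100}$, it is \ER-hard to distinguish, among graphs on $N$ vertices,
\begin{itemize}
\item grounded segment graphs from graphs that have no outer representation by polygonal sets of complexity $k$,
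\item unit segment graphs from graphs that have no representation at all by such sets, and
\item segment graphs from graphs that have no representation by sets of link diameter $k$, such as connected unions of $k$ convex sets.
\end{itemize}
Consequently, every graph class lying in one of these gaps is \ER-hard to recognize. The known hardness theorems for segments, convex sets, rays, grounded segments, outer segments, unit segments and polylines are special cases. Moreover, the number of links per curve needed to represent a string graph is \ER-hard to approximate within a polynomial factor. Some unit segment graphs need doubly exponential coordinates even when polynomially many bends are allowed.
\end{abstract}

\section{Introduction}

A \emph{representation} of a graph assigns a subset of the plane to each vertex, so that two sets meet exactly when their vertices are adjacent. For many kinds of sets, deciding whether a representation exists is as hard as solving polynomial inequalities over the reals. This has been proved one class at a time, each time by a reduction adapted to the shape of the sets. We show that one construction works for all classes that contain the straight objects and whose objects do not bend too often.

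\paragraph*{Segments and Rays}
\emph{Segment graphs}, \emph{unit segment graphs} and \emph{ray graphs} are represented by segments, by segments of length one, and by halflines. In a \emph{grounded segment graph}, the segments stand on a common line and lie above it. In an \emph{outer segment graph}, they lie in a disk and start on its boundary. Cardinal, Felsner, Miltzow, Tompkins, and Vogtenhuber~\cite{CFMTV} proved that
\[
\text{grounded segments}=\text{downward rays}\subsetneq\text{rays}\subsetneq\text{outer segments}.
\]
As they do, we name a class of graphs after its objects.

\paragraph*{Polygons and Link Sets}
A \emph{$k$-polygon} is a connected union of at most $k$ closed triangles, which may be degenerate. Examples are polylines with $k$ links and simple polygons with $k$ corners. A \emph{$k$-link set} is a set in which any two points are joined by a polyline with at most $k$ links. Examples are convex sets ($k=1$), star-shaped sets ($k=2$), and $k$-polygons. A representation is \emph{outer} if all its sets lie in a closed topological disk and meet the boundary of that disk. This includes grounded representations.

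\paragraph*{The Class \ER\ and Stretchability}
The class \ER\ consists of the problems that reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over the reals; see~\cite{M14,SCM}. We use the stretchability problem for simple pseudoline arrangements in its dual form. An instance $\chi$ prescribes an orientation, clockwise or counterclockwise, for each triple $1\le i<j<l\le n$, where $n\ge3$. It is \emph{stretchable} if there are points $(x_i,y_i)$ with $x_1<\dots<x_n$ that have these orientations. Deciding this is \ER-hard, by the theorem of Mn\"ev~\cite{Mnev}; see also~\cite{Shor,M14}.

\paragraph*{Results}
Our main result is the following reduction.

\begin{theorem}\label{thm:main}
Given an instance $\chi$ on $n$ points and an integer $k\ge1$, one can compute, in time polynomial in $n$ and $k$, graphs $G_1,G_2,G_3$ on $O(k^{94}n^{147})$ vertices with the following properties.
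\begin{enumerate}
\item If $\chi$ is stretchable, then $G_1$ is a grounded segment graph, $G_2$ is a unit segment graph, and $G_3$ is a segment graph.
\item If $\chi$ is not stretchable, then $G_1$ has no outer representation by $k$-polygons, $G_2$ has no representation by $k$-polygons, and $G_3$ has no representation by $k$-link sets.
\end{enumerate}
\end{theorem}

The first consequence is immediate. It assumes nothing about the class beyond two inclusions.

\begin{corollary}\label{cor:sandwich}
Recognizing a graph class $\G$ is \ER-hard if one of the following holds for some $k$:
\begin{enumerate}
\item grounded segments $\subseteq\G\subseteq$ outer $k$-polygons,
\item unit segments $\subseteq\G\subseteq$ $k$-polygons,
\item segments $\subseteq\G\subseteq$ $k$-link sets.
\end{enumerate}
\end{corollary}

Since segments can be thickened, this covers triangles, rectangles of arbitrary orientation, filled ellipses, simple $k$-gons, and connected unions of $k$ ellipses. It also covers grounded and outer polylines with $k$ links. For fixed $k$, each of these objects is described by boundedly many real parameters, so the corresponding problems are \ER-complete.

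We may also let $k$ grow.

\begin{corollary}\label{cor:approx}
Given a string graph on $N$ vertices, it is \ER-hard to approximate within a factor $N^{1/100}$ the least $k$ such that the graph is represented by polylines with $k$ links.
\end{corollary}

\begin{corollary}\label{cor:grid}
There is an $\varepsilon>0$ and there are arbitrarily large unit segment graphs with the following property, where $N$ is the number of vertices. Every representation by $\lfloor N^{1/100}\rfloor$-polygons whose triangles have integer vertices uses a coordinate of absolute value at least $2^{2^{N^{\varepsilon}}}$.
\end{corollary}

We have not optimized the exponents. Our results do not cover objects of unbounded link diameter, such as circular arcs. We also do not know whether the word ``outer'' can be dropped from the first item of Corollary~\ref{cor:sandwich}.

\paragraph*{Previous Work and Motivation}
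Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM94} proved \ER-hardness for segments, and Schaefer~\cite{S09} did so for convex sets. Cardinal et al.~\cite{CFMTV} treated rays, grounded segments and outer segments with a single reduction, which applies to every class between grounded segments and outer segments. That argument is our starting point. Hoffmann, Miltzow, Weber, and Wulf~\cite{HMWW} settled unit segments and, for each fixed number of bends, polylines. Their polyline reduction makes the curves spend their bends away from the essential part of the drawing, so it is tied to the number of bends allowed.

Some restriction on the objects is necessary, unless $\mathrm{NP}=\ER$. Indeed, intersection graphs of arbitrary curves, known as string graphs, can be recognized in NP~\cite{SSS}. Anti\'c, Jel\'{\i}nek, Kratochv\'{\i}l, and Stumpf~\cite{AJKS} recently proved NP-completeness for outer $1$-string graphs. At the level of NP-hardness, theorems about all classes between two given ones are familiar; see for instance Pergel~\cite{P07}.

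Doubly exponential lower bounds on coordinates are known for order types~\cite{GPS} and for representations by straight segments~\cite{KM94,MM}. One might hope to avoid both these coordinates and the hardness of recognition by settling for a representation with few bends. Corollaries~\ref{cor:approx} and~\ref{cor:grid} rule this out.

We use several known ideas. Encoding numbers by cross-ratios goes back to von Staudt and underlies~\cite{Mnev,Shor}. Probes of nested lengths, ordered by an induced cycle, come from~\cite{CFMTV}. We also use the elementary bound on Davenport--Schinzel sequences of order two~\cite{SA}, and a product construction of the kind familiar from Ramsey theory.

\paragraph*{Organization of the Paper}
The plan is to draw many copies of one configuration, so that each line serves in many copies. A curve with few bends can spoil only few of them, so some copy is drawn straight. Translating a whole arrangement along each of its lines achieves this, but takes exponentially many copies. We therefore first replace the arrangement by \emph{cables} of at most seven lines, which can be displaced slightly and independently of each other. Sixteen translations per cable then suffice.

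Section~\ref{sec:prelim} expresses stretchability by comparisons of cross-ratios. Section~\ref{sec:cable} implements the comparisons by cables. Section~\ref{sec:window} builds the copies and finds a straight one. Section~\ref{sec:rec} proves Theorem~\ref{thm:main} and the last two corollaries.

\section{Preliminaries}\label{sec:prelim}

For a quadruple $a$ of reals $a_1<a_2<a_3<a_4$, let
\[
\lambda(a)=\frac{(a_2-a_1)(a_4-a_3)}{(a_3-a_2)(a_4-a_1)}.
\]
This cross-ratio is a projective invariant. It is strictly increasing in $a_2,a_4$ and strictly decreasing in $a_1,a_3$. Write $a\sqsubset b$ if
\[
b_1<a_1<a_2<b_2<b_3<a_3<a_4<b_4 .
\]
This implies $\lambda(a)<\lambda(b)$. Write $a\prec b$ if $\varphi(a)\sqsubset b$ for some increasing affine map $\varphi$. This is an open condition. It holds whenever
\begin{equation}\label{eq:ratios}
\frac{a_2-a_1}{a_3-a_2}<\frac{b_2-b_1}{b_3-b_2}
\qquad\text{and}\qquad
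\frac{a_4-a_3}{a_3-a_2}<\frac{b_4-b_3}{b_3-b_2}.
\end{equation}
Indeed, map $a_2,a_3$ to $b_2,b_3$, and then dilate slightly about their midpoint.

A \emph{system} is a partition of $\{1,\dots,4h\}$ into $h$ quadruples, which are grouped into ordered pairs $(q,q')$. A \emph{solution} is a sequence $t_1<\dots<t_{4h}$ such that $\lambda(t_q)<\lambda(t_{q'})$ for each pair, where $t_q$ is the subsequence indexed by $q$. The solution is \emph{strong} if $t_q\prec t_{q'}$ for each pair.

\begin{lemma}\label{lem:system}
From $\chi$ one can compute in polynomial time a system with $h=O(n^3)$ such that the following hold. If $\chi$ is stretchable, then the system has a strong solution. If the system has a solution, then $\chi$ is stretchable.
\end{lemma}

\begin{proof}
After a shear and a translation, a realization of $\chi$ satisfies $0<x_1<\dots<x_n<y_1<\dots<y_n$. Put $r(a,b,c)=(c-b)/(b-a)$. For increasing sequences $x$ and $y$, the orientation prescribed for $i<j<l$ amounts to
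\begin{equation}\label{eq:orient}
r(u_i,u_j,u_l)<r(v_i,v_j,v_l),
\end{equation}
where $(u,v)$ is $(x,y)$ or $(y,x)$, according to the orientation. Take ordered variables
\[
A<B<\tilde x_1<x_1<\dots<\tilde x_n<x_n<\tilde y_1<y_1<\dots<\tilde y_n<y_n,
\]
and for each triple impose
\begin{align}
\lambda(B,u_i,u_j,u_l)&<\lambda(A,v_i,v_j,\tilde v_l),\label{eq:c1}\\
\lambda(A,B,v_i,\tilde v_l)&<\lambda(B,v_j,\tilde v_l,v_l).\label{eq:c2}
\end{align}

Given a realization, choose each $\tilde v_l$ so close to $v_l$ that~\eqref{eq:orient} remains true with $\tilde v_l$ in place of $v_l$. Put $B=-M$ and $A=-CM$, where first $C$ and then $M$ is chosen large. Then both pairs of quadruples satisfy~\eqref{eq:ratios}, and so they are related by $\prec$.

Conversely, suppose that ordered values satisfy~\eqref{eq:c1} and~\eqref{eq:c2}. Apply the map $t\mapsto-1/(t-B)$. It sends $B$ to infinity, makes $A$ the largest value, and preserves the order of the other values. Now
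\[
\lambda(B,a,b,c)=r(a,b,c),\qquad \lambda(A,B,a,c)=\frac{c-a}{A-c},
\]
and $\lambda(A,a,b,c)=r(a,b,c)\,(1+\lambda(A,B,a,c))$. Therefore
\[
r(u_i,u_j,u_l)<r(v_i,v_j,\tilde v_l)\bigl(1+r(v_j,\tilde v_l,v_l)\bigr)=r(v_i,v_j,v_l),
\]
and the points $(x_i,y_i)$ realize $\chi$.

It remains to make the quadruples disjoint. Discard unused variables, and give each occurrence of a variable its own copy. Call a copy \emph{low} if it has position $1$ or $3$ on a left-hand side, or position $2$ or $4$ on a right-hand side. In the order of the variables, replace each variable by its copies, with the low ones first. This defines the system.

Since $\prec$ is open, a realization still yields a strong solution. Given any solution, assign to each variable the value of its last low copy, or of its first copy if none is low. The variables are then in the right order. Substituting them for their copies increases no left-hand side and decreases no right-hand side. So~\eqref{eq:c1} and~\eqref{eq:c2} hold.
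\end{proof}

\paragraph*{Patterns and Drawings}
A \emph{pattern} consists of a set of labels, called \emph{lines}, and a sequence of \emph{sites}. Each site has an ordered \emph{list} of some of the lines. A \emph{drawing} assigns a directed straight line to each line, and a directed straight \emph{transversal} to each site, as follows.
\begin{enumerate}
\item[(D1)] Each transversal crosses the lines on its list from their right side to their left side, at distinct points, in the order of the list.
\item[(D2)] On each line, these crossing points are distinct and appear in the order of the sites.
\end{enumerate}
We refer to the left side of a line as \emph{above} and to its right side as \emph{below}. If a site $s$ lists a quadruple of lines in a given order, then $\lambda_s$ denotes the cross-ratio of their four points on the transversal.

\begin{lemma}[Transport]\label{lem:transport}
Consider a drawing and three sites $s_0,s_1,s_2$, which occur in this order or in the reverse order. Suppose that $s_1$ and $s_2$ list four lines in the order $a,b,c,d$.
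\begin{enumerate}[(i)]
\item If $s_0$ lists them in the order $a,c,b,d$, then $\lambda_{s_2}<\lambda_{s_1}$.
\item If $s_0$ lists them in the order $b,d,a,c$, then $\lambda_{s_2}>\lambda_{s_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a^i,b^i,c^i,d^i$ be the points on the transversal of $s_i$, and let $T$ be the transversal of $s_1$. All four lines cross $T$ in the same direction. By (D2), the line $T$ therefore strictly separates the four points of $s_0$ from those of $s_2$.

(i) The point $b^0$ is above $c$, and $b^1$ is below $c$. So $b$ and $c$ cross at a point $O$ between $b^0$ and $b^1$. Like these two points, $O$ is above $a$ and below $d$. The projection from $O$ maps the segment $a^2d^2$ monotonically into $T$, and it sends $b^2,c^2$ to $b^1,c^1$. The image of $a^2$ lies strictly between $O$ and $a^2$. Hence it is above $a$, and so it comes after $a^1$ on $T$. Likewise, the image of $d^2$ comes before $d^1$. The monotonicity of $\lambda$ gives the claim.

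(ii) Here $a$ and $d$ cross at a point $O$ that lies between $a^0$ and $a^1$, and also between $d^0$ and $d^1$. Hence $O$ is below $c$ and above $b$. The projection from $O$ sends $a^2,d^2$ to $a^1,d^1$. It sends $b^2$ to a point after $b^1$, and $c^2$ to a point before $c^1$. The claim follows as before.
\end{proof}

\section{Cable Lemma}\label{sec:cable}

We now turn a system into a pattern $\Pi$. Its lines are partitioned into \emph{cables}, and the lines of each cable have a \emph{standard order}. We describe $\Pi$ by an auxiliary \emph{layout}. In the layout, each cable is a single straight line, called its \emph{axis}, and each site is a point. The sites are ordered by abscissa. A site lists all lines of the one or two cables whose axes contain it.

\paragraph*{Main Cables}
The $u$-th quadruple $\{i<j<l<o\}$ of the system gets a \emph{main cable} with axis $y=u$. It has seven lines, in the standard order
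\[
\alpha,\ \beta,\ \ell_i,\ \ell_j,\ \ell_l,\ \ell_o,\ \gamma .
\]
Each main cable has its own lines $\alpha,\beta,\gamma$. Its \emph{head} is the site $(-h-u,u)$, with the list
\[
\alpha,\ \ell_i,\ \ell_l,\ \ell_j,\ \ell_o,\ \beta,\ \gamma .
\]
Its \emph{reference site} is $(u\theta,u)$ and lists the standard order. The small number $\theta>0$ is specified below.

\paragraph*{Connectors}
A \emph{comparison} is an ordered pair $(a,b)$ of quadruples of lines, taken from two different main cables. We use the following comparisons.
\begin{itemize}
\item For each pair $(q,q')$ of the system, we take $a=(\ell_i)_{i\in q}$ and $b=(\ell_i)_{i\in q'}$.
\item Whenever $i$ and $i+1$ belong to different quadruples, we take $a=(\alpha,\beta,\ell_{i+1},\gamma)$ and $b=(\alpha,\beta,\ell_i,\gamma)$, each within its own cable.
\end{itemize}
Number the comparisons $e=1,\dots,E$, and put $\theta=1/(4(h+E))$.

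Let the $e$-th comparison be $(a,b)$, with $a$ in the $u$-th and $b$ in the $v$-th main cable. It gets a \emph{connector}, which is a cable with the standard order $c_1,c_2,c_3,c_4$. The axis of the connector passes through $(0,\min(u,v)+(h+e)\theta)$. Its slope is $1$ if $u<v$, and $-1$ if $u>v$. The connector has three sites.
\begin{itemize}
\item The \emph{source} lies on the axis $y=u$. Its list is the standard order of that main cable, with $c_1,c_3$ inserted immediately before $a_1,a_3$, and $c_2,c_4$ immediately after $a_2,a_4$.
\item The \emph{target} lies on the axis $y=v$. Its list is the standard order of that main cable, with $c_1,c_3$ inserted immediately after $b_1,b_3$, and $c_2,c_4$ immediately before $b_2,b_4$.
\item The \emph{head} lies just beyond the lower of these two sites. If $u<v$, it precedes the source and lists $c_2,c_4,c_1,c_3$. If $u>v$, it follows the target and lists $c_1,c_3,c_2,c_4$.
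\end{itemize}

From left to right, a main axis meets its head, its sources, its reference site, and its targets. The multiples of $\theta$ that we use are distinct and lie in $(0,1/2)$. So the sites have distinct abscissas, and no site lies on an unintended axis. The exact position of a connector's head is left open. When it is close enough, it affects neither the order of the sites nor the side of any axis on which a site lies. These data are computable in polynomial time. The pattern has $O(h)$ lines and sites.

\begin{lemma}[Cable Lemma]\label{lem:cable}\leavevmode
\begin{enumerate}[(a)]
\item If $\Pi$ has a drawing, then the system has a solution.
\item Suppose that the system has a strong solution. Then one can place the heads of the connectors, and choose affine functions $f_\ell$ and numbers $\delta_{s,W}$, so that the following hold.
\begin{itemize}
\item For each site $s=(x_s,y_s)$, the numbers $f_\ell(x_s)+\delta_{s,W}$ strictly increase along its list. Here $W$ is the cable of the line $\ell$.
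\item The slopes $f'_\ell$ strictly increase along the standard order of a cable if its head is its leftmost site. Otherwise they strictly decrease.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the transversal of each reference site, use the projective coordinate in which $\alpha,\beta,\gamma$ are at $-1,0,1$. Let $t_i\in(0,1)$ be the coordinate of $\ell_i$.

Consider a comparison $(a,b)$ with connector $c$, source $s$ and target $s'$. Let $r$ and $r'$ be the reference sites of the two main cables. Then
\[
\lambda_r(a)<\lambda_s(a)<\lambda_s(c)<\lambda_{s'}(c)<\lambda_{s'}(b)<\lambda_{r'}(b).
\]
The first and last inequalities follow from Lemma~\ref{lem:transport}(i), applied with the heads of the main cables. The middle one follows from Lemma~\ref{lem:transport}, applied with the head of the connector. The other two hold because $a\sqsubset c$ at $s$ and $c\sqsubset b$ at $s'$.

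Comparisons of the first kind now give $\lambda(t_q)<\lambda(t_{q'})$. Those of the second kind give $t_i<t_{i+1}$. If $i$ and $i+1$ belong to the same quadruple, then $t_i<t_{i+1}$ follows from the list of the reference site.

(b) Rescale the strong solution so that it lies in $(0,1)$. Give the lines $\alpha,\beta,\ell_i,\gamma$ the \emph{values} $-1,0,t_i,1$.

For each comparison $(a,b)$, choose an increasing affine map $\varphi$ such that the values satisfy $\varphi(a)\sqsubset b$. For the first kind, it exists because the solution is strong. For the second kind, take the homothety with center $-1/2$ and ratio slightly less than one. Give the connector values $c$ very close to $a$, with $a\sqsubset c$.

Merging $c$ with the values of the first main cable gives the list of the source. Merging $\varphi(c)$ with the values of the second main cable gives the list of the target. For comparisons of the second kind, this uses that no value of that cable lies in $(t_i,t_{i+1}]$.

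Write $\tau_\ell$ for the value of a line $\ell$, and $\pi_\ell$ for its position in the list of its head. For $\ell$ in the cable $W$, we set
\[
f_\ell(x)=\tau_\ell\,\omega_W(x)+\eta\,\pi_\ell ,
\]
where $\omega_W$ is an affine function that vanishes at the head of $W$ and is positive at its other sites.

For the $u$-th main cable, let $\omega_W$ have slope $K^u$, with $K$ large. Consider a connector $W$ from the cable $U$ to the cable $V$, with source $s$ and target $s'$, and let $\varphi(t)=\mu t+\nu$. Define $\omega_W$ by
\[
\omega_W(x_s)=\omega_U(x_s),\qquad \omega_W(x_{s'})=\mu\,\omega_V(x_{s'}).
\]
As $K$ grows, the ratio of the value at the upper site to the value at the lower site tends to infinity. Thus the zero of $\omega_W$ lies just beyond the lower site, and we put the head there.

Set $\delta_{s',W}=\nu\,\omega_V(x_{s'})$, and let all remaining numbers $\delta$ be zero. For $\eta=0$, the first condition holds at every site other than a head. For small $\eta>0$, it holds at all sites. The second condition is clear from the formula for $f_\ell$.
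\end{proof}

\section{Window Lemma}\label{sec:window}

A \emph{probe graph} is a graph whose vertices are partitioned into a clique $L$ and a linearly ordered independent set of \emph{probes}. Every probe is required to have a neighbor.

A \emph{$k$-model} of a probe graph consists of a closed topological disk $\D$ in the sphere $\mathbb R^2\cup\{\infty\}$, a $k$-polygon $K_\ell$ in the interior of $\D$ for each $\ell\in L$, and pairwise disjoint sets $R_p\subseteq\D$ for the probes. We require the following.
\begin{enumerate}
\item[(M1)] The sets $R_p\cap\partial\D$ lie in disjoint intervals of $\partial\D$, which occur in the order of the probes.
\item[(M2)] If $p$ and $\ell$ are not adjacent, then $R_p\cap K_\ell=\emptyset$.
\item[(M3)] If $p$ and $\ell$ are adjacent, then $R_p$ contains a simple arc from $\partial\D$ to $K_\ell$ that meets $\partial\D$ only at its start. The arc consists of at most $k$ straight links, possibly preceded by an initial piece that avoids all the polygons except at its end.
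\end{enumerate}

\begin{lemma}[Window Lemma]\label{lem:window}
Given $\chi$ and $k$, one can compute in time polynomial in $n$ and $k$ a probe graph $H$ on $O(k^{94}n^{147})$ vertices with the following properties.
\begin{enumerate}[(a)]
\item If $\chi$ is stretchable, then $H$ is represented by pairwise crossing nonvertical lines for $L$ and vertical downward rays for the probes. The rays appear from left to right in the order of the probes.
\item If $H$ has a $k$-model, then $\chi$ is stretchable.
\end{enumerate}
\end{lemma}

We start with a simple fact about the places where disjoint arcs first hit a polygonal set.

\begin{lemma}\label{lem:runs}
Let $K$ be a union of at most $t$ triangles in the interior of $\D$. The union of their sides can be partitioned into at most $36t^2$ points and open segments, called \emph{pieces}, so that each side is a union of pieces.

Consider pairwise disjoint arcs in $\D$ that start on $\partial\D$ and meet $K$ exactly at their ends. List the pieces containing these ends, in the order of the starting points. This sequence consists of fewer than $72t^2$ runs of equal terms.
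\end{lemma}

\begin{proof}
Cut the sides at all their endpoints and crossings. Each of the at most $3t$ sides contains at most $6t$ cut points, and hence at most $12t$ pieces. Every arc ends on a side.

The sequence has no subsequence $Z,Z',Z,Z'$ with $Z\ne Z'$. Otherwise, two disjoint curves in $\D$ would join alternating pairs of boundary points. A sequence on $s$ symbols with no such subsequence has at most $2s-1$ runs~\cite{SA}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\Pi$ be the pattern of the system from Lemma~\ref{lem:system}. Let $Q=O(n^3)$ be its total number of lines and sites, and put $m=216k^2Q+1$.

Assign a \emph{color} to each line of $\Pi$, following the standard orders. Each main cable uses the colors $1,\dots,7$. Each connector of slope $1$ uses $8,\dots,11$, and each connector of slope $-1$ uses $12,\dots,15$. Let $c(\ell)$ be the color of $\ell$, and let $\sigma_c\in\{0,1,-1\}$ be the slope of the axes that use the color $c$.

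A \emph{window} is a vector $z=(z_0,\dots,z_{15})\in\{1,\dots,m\}^{16}$. Each line $\ell$ has a copy $\ell^z$ in each window. We identify $\ell^z$ and $\ell^{z'}$ if $z$ and $z'$ differ only in the coordinate $c(\ell)$. The resulting set of copies is $L$.

A \emph{column} is a tuple $(z_{15},\dots,z_1,s)$, where $s$ is a site. Columns are ordered lexicographically. For each value of $z_0$, the column has a \emph{block}, which is the list of $s$ with each $\ell$ replaced by $\ell^z$. Thus each member of $L$ serves $m$ windows, and so does each column.

\paragraph*{A straight realization.}
Suppose for now that $\chi$ is stretchable, and take the data of Lemma~\ref{lem:cable}(b). We will choose first a large number $D$ and then a small number $w>0$. Put $\Delta_c=D^{c+1}$.

Let $y=a_W(x)$ be the axis of the cable $W$. Draw each line $\ell\in W$ as $y=a_W(x)+wf_\ell(x)$. Let $\sigma_{W,c}$ be the slope of the line of color $c$ in $W$, if there is one, and put $\sigma_{W,c}=\sigma_c$ otherwise. In the window $z$, translate the cable $W$ by
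\[
z_0\Delta_0\,(0,1)+\sum_{c=1}^{15}z_c\Delta_c\,(1,\sigma_{W,c}).
\]
Changing $z_{c(\ell)}$ moves $\ell$ along itself, so this respects our identifications. The translation has the form $(X,\,Y+we_W)$. Here $X,Y,e_W$ depend on $z$ but not on $w$, and only $e_W$ depends on the cable. Moreover, $X$ and $e_W$ do not depend on $z_0$.

Draw the column $(z_{15},\dots,z_1,s)$ as the vertical line $x=x_s+X+wd$. If $s$ lies on one axis, take $d=0$. If it lies on two, choose $d$ so that $a'_Wd+e_W-\delta_{s,W}$ is the same for both cables. This is possible because their axes have different slopes. For large $D$ and small $w$, the columns appear in their prescribed order.

A member $\ell^z$ of a block meets the column at height
\[
y_s+Y+w\bigl(f_\ell(x_s)+a'_Wd+e_W\bigr)+O(w^2).
\]
By Lemma~\ref{lem:cable}(b), the members of the block appear from bottom to top in the order of the list. For small $w$, they occupy an interval of length at most $Cw$, where $C$ does not depend on $D$.

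Now let $\ell^{z'}$ be any member of $L$ outside this block, with $\ell\in W$. We may assume that $z'_{c(\ell)}=z_{c(\ell)}$. The line $\ell^{z'}$ is parallel to $\ell^z$, at the vertical offset
\begin{equation}\label{eq:offset}
(z'_0-z_0)\Delta_0+\sum_{c=1}^{15}(z'_c-z_c)\Delta_c\,(\sigma_{W,c}-\sigma_{W,c(\ell)}).
\end{equation}
We claim that it passes above or below the entire block, on a side that can be determined without knowing the realization of $\chi$. There are three cases.
\begin{enumerate}
\item The windows differ in a coordinate that is not a color of $W$. Let $c$ be the largest such coordinate. For large $D$ and small $w$, its term dominates both the rest of~\eqref{eq:offset} and $|a_W(x_s)-y_s|$. The side is given by the sign of $z'_0-z_0$ if $c=0$, and by the sign of $(z'_c-z_c)(\sigma_c-\sigma_{c(\ell)})$ otherwise.
\item Case 1 does not apply, and $s$ is not on the axis of $W$. Then~\eqref{eq:offset} is $O(w)$. The line passes the block on the side on which that axis passes $s$.
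\item Case 1 does not apply, and $s$ is on the axis of $W$. Then $\ell^z$ belongs to the block, so $z'\ne z$. Let $c$ be the largest coordinate in which they differ, and let $\hat\ell\neq\ell$ be the line of color $c$ in $W$. Now~\eqref{eq:offset} is $w$ times a sum whose leading term is $(z'_c-z_c)\Delta_c(f'_{\hat\ell}-f'_\ell)$. For large $D$, the sum has the sign of this term and exceeds $C$ in absolute value. The sign is known from Lemma~\ref{lem:cable}(b).
\end{enumerate}

\paragraph*{The graph.}
These three rules can be evaluated for any $\chi$, stretchable or not. We use them to define an ordered partition of $L$ for each column. The members of the blocks form singleton classes, ordered first by $z_0$ and then by the list. If the rules place another member of $L$ above exactly $i$ blocks, it goes into a class between the $i$-th and the $(i+1)$-st block. Here $0\le i\le m$, and empty classes are omitted. A \emph{prefix} is a nonempty initial union of classes. Each column has at most $12m+1$ prefixes.

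For each column, create $288k^2|L|^2$ \emph{rounds} of probes. A round contains one probe for each prefix, and this probe is adjacent exactly to the members of the prefix. Order the probes by column, then by round, and then by the size of the prefix. This defines $H$.

Both $|L|$ and the number of columns are at most $Qm^{15}$. So $H$ has $O(k^2Q^3m^{46})=O(k^{94}n^{147})$ vertices.

To prove (a), take the straight realization above. In each column, every class lies strictly below the next one. This remains true on nearby vertical lines, and also after a small perturbation that makes the lines pairwise nonparallel. Place the probes of each column on distinct vertical lines near it, each with its apex just above its prefix.

\paragraph*{Reading a model.}
To prove (b), take a $k$-model of $H$. We first find, for each column, an arc that meets the polygons in the right order.

Fix a member of the last class of the column. In each round, use (M3) to choose an arc of the last probe that reaches the polygon of this member. Let $a,b\in L$, with $a$ in an earlier class than $b$. Call a round \emph{bad for $(a,b)$} if its chosen arc meets $K_b$ without meeting $K_a$ strictly earlier.

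Every round contains a probe that is adjacent to $a$ and not to $b$. For each bad round, take an arc of such a probe to $K_a$, together with the chosen arc of the round. Stop both at their first point in $K_a\cup K_b$, and apply Lemma~\ref{lem:runs} with $t=2k$. The second arc ends on a piece contained in $K_b$, and the first does not. So each bad round causes a change of piece, and there are fewer than $288k^2$ bad rounds.

Consequently, some round is bad for no pair. Call its chosen arc the \emph{reader} of the column. The reader meets the polygons of all members of all blocks of the column. Its first points on these polygons, which we call \emph{hits}, are distinct and appear in the prescribed order. The readers of different columns are disjoint.

Next fix $\ell\in L$. Consider the readers that meet $K_\ell$, each stopped at its first point on $K_\ell$. By Lemma~\ref{lem:runs}, they form fewer than $72k^2$ runs. A run whose piece is a point consists of one reader.

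Suppose that the piece of a run is an open segment. Cutting $\D$ along the closure of this segment gives an annulus. The readers of the run join its two boundary components, so they have the same cyclic order on both. After one reflection of the plane if necessary, they arrive in counterclockwise order around the segment, simultaneously for all runs. We can therefore split the run into at most three \emph{stretches} of consecutive readers with the following property. For a suitable direction of the segment, all readers of the stretch arrive from its right side, and their ends advance along it.

Counting a run at a point as one stretch, each $\ell\in L$ has fewer than $216k^2$ stretches.

\paragraph*{Finding a straight window.}
Say that a line $\ell$ of $\Pi$ \emph{spoils} the window $z$ if the readers for the sites of $\ell$ in this window do not all belong to one stretch of $\ell^z$. The $m$ windows that share $\ell^z$ occupy disjoint intervals of columns. So $\ell$ spoils at most a fraction $216k^2/m$ of all windows.

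A reader has at most $k$ \emph{corners}, that is, points where two of its parts in (M3) are joined. Say that a site $s$ \emph{spoils} $z$ if the reader of $(z_{15},\dots,z_1,s)$ has a corner on the closed subarc spanned by the hits of the block $z_0$. The $m$ subarcs of a column are disjoint. So $s$ spoils at most a fraction $k/m$ of all windows.

By the choice of $m$, some window $z$ is not spoiled. Every line $\ell$ of $\Pi$ has at least two sites, so its stretch in this window belongs to an open segment. Draw $\ell$ as the directed line supporting that segment. For each site, the hits of its block lie on one link of the reader, and the reader arrives at each of them along this link. Take the directed line supporting this link as the transversal.

The order of the hits and the side of arrival give (D1). The order of the ends within a stretch gives (D2). We have found a drawing of $\Pi$, so $\chi$ is stretchable by Lemmas~\ref{lem:cable}(a) and~\ref{lem:system}.
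\end{proof}

\section{Recognition}\label{sec:rec}

It remains to add a frame to $H$ that turns every representation into a model.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the graph of Lemma~\ref{lem:window} for the parameter $3k$, with probes $1,\dots,P$. Each of the three graphs consists of $H$, an induced path $g_0,\dots,g_{4P+8}$, and the following further vertices and edges.
\begin{itemize}
\item In $G_1$, each probe $p$ is adjacent to $g_{4p+2}$. Two new vertices close the path to an induced cycle, and both are adjacent to all of $L$.
\item In $G_2$, each probe $p$ is adjacent to $g_{4p+2}$. Three new vertices close the path to an induced cycle.
\item In $G_3$, the path is closed as in $G_2$. We call the middle one of the three new vertices the \emph{roof}. Each probe $p$ gets a \emph{foot}, adjacent to $p$ and $g_{4p+2}$. It also gets a \emph{partner}, adjacent to $p$, to the roof, and to all members of $L$ that are not adjacent to $p$. Finally, two \emph{posts} are adjacent to all of $L$, and to $g_2$ and $g_{4P+6}$, respectively.
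\end{itemize}

\paragraph*{Constructing representations.}
Let $\chi$ be stretchable, and take the representation of Lemma~\ref{lem:window}(a). After a shear, all lines have positive slope. Cut the lines and rays at a horizontal grounding line far below, and cut the lines again far to the right. We obtain grounded segments, and the members of $L$ start far to the left of all probes.

For $G_1$, draw $g_0,g_2,g_4,\dots$ as grounded segments of one tiny positive slope. Let the $x$-ranges of consecutive ones overlap slightly, and let the probe $p$ cross only $g_{4p+2}$. In each overlap, place a short vertical grounded segment that crosses both. These represent $g_1,g_3,\dots$. Close the cycle by two nearly vertical grounded segments, which cross $g_0$ and $g_{4P+8}$, respectively, and meet far above. They cross all members of $L$ and no probe.

Deleting the last two segments leaves a grounded segment representation of $G_2$ minus its three new vertices. Take the grounding line as the $x$-axis. The map $(x,y)\mapsto(x/y,-1/y)$ of~\cite{CFMTV} turns the segments into downward rays. After rescaling the axes, all rays are within $10^\circ$ of the vertical, and all apices and crossings are within $1/100$ of the origin. Keep the first unit of length of each ray. Then add the second unit of length of the rays $g_0$ and $g_{4P+8}$, and the horizontal unit segment centered at $(0,-3/2)$. This represents $G_2$.

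For $G_3$, enclose the segments of $L$ in a large axis-parallel rectangle. Subdivide its bottom side to form the path, and use the other three sides to close the cycle. For each probe, divide the vertical chord of the rectangle through it into three segments: the foot below all lines, the probe up to its apex, and the partner. The posts are vertical segments on either side of the probes. They start on the bottom side, cross all of $L$, and stop below the roof.

\medskip
For the second statement of the theorem, it suffices by Lemma~\ref{lem:window}(b) to obtain a $3k$-model from each kind of representation. Write $S_v$ for the set representing a vertex $v$. We use freely that a polyline contains a simple arc with the same ends and no more links.

\paragraph*{The graph $G_1$.}
Take an outer representation by $k$-polygons. For each probe $p$, choose a \emph{root} in $S_p$ on the boundary of the disk. Consider four probes $p_1<p_2<p_3<p_4$. The cycle supplies two disjoint arcwise connected sets, one joining the roots of $p_1,p_2$ and the other joining those of $p_3,p_4$. So these two pairs do not alternate. The same holds for the pairs $p_2,p_3$ and $p_4,p_1$.

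Hence the roots of $p_1,p_3$ always alternate with those of $p_2,p_4$, and the roots appear in the order of the probes. Enlarge the disk by a collar. Let $R_p$ be the union of $S_p$ and an arc across the collar ending at its root, with these arcs pairwise disjoint. Together with $K_\ell=S_\ell$, this is a model.

\paragraph*{The graph $G_2$.}
Take a representation by $k$-polygons. The sets of the cycle contain a Jordan curve $J$, formed by arcs $J_v\subseteq S_v$ in the cyclic order of the vertices.

To see this, choose a common point of each two consecutive sets, and join these points by simple polylines within the sets. Only consecutive polylines meet. The cycle has even length. Shorten every second polyline to a minimal arc joining its two neighbors, and then shorten the others to the parts between the points of attachment.

The union of the sets $K_\ell=S_\ell$ is connected and avoids $J$. So it lies in the interior of one of the two disks bounded by $J$ in the sphere. Call this disk $\D$, and put
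\[
R_p=(S_p\cup S_{g_{4p+2}})\cap\D .
\]
These sets are pairwise disjoint and satisfy (M2). The set $R_p$ meets $J$ only in the arcs of $g_{4p+1}$, $g_{4p+2}$ and $g_{4p+3}$, which gives (M1). If $p$ is adjacent to $\ell$, then $S_p\cup S_{g_{4p+2}}$ contains a polyline with at most $2k$ links from $J$ to $K_\ell$. Its part after its last point on $J$ gives (M3).

\paragraph*{The graph $G_3$.}
Take a representation by $k$-link sets, and define $J$ and $\D$ as for $G_2$. Each set $S_p$ avoids $J$ and meets some $S_\ell$, so it also lies in the interior of $\D$. For $\ell\in L$, let $K_\ell$ be a polyline in $S_\ell$ with at most $k$ links that joins the two posts.

For each probe $p$, choose a point common to $S_p$ and its partner. Let $R_p$ be a simple arc with at most $3k$ links from this point to $J$, running through the probe, its foot and $g_{4p+2}$. Let $R_p^*$ be an arc from the same point to $J$, running through the partner and the roof. Stop both arcs at their first point on $J$. The sets $R_p$ are pairwise disjoint, and (M1) and (M2) hold as before.

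Suppose that $p$ is adjacent to $\ell$. Extend $K_\ell$ at both ends until it reaches $J$, using the posts and the sets of $g_2$ and $g_{4P+6}$. The ends of the extended curve alternate on $J$ with the ends of $R_p\cup R_p^*$, so the two curves meet. The extensions avoid $R_p\cup R_p^*$, and $K_\ell$ avoids $R_p^*$. Hence $K_\ell$ meets $R_p$, which gives (M3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Take $k=n^{30}$. The graphs of Theorem~\ref{thm:main} have $N=O(n^{2967})$ vertices, so $N^{1/100}\le k$ for large $n$. This proves the three statements in the abstract.

The graph $G_2$ is always a string graph. Indeed, draw the cycle along a circle and the probes as short inward spokes, and let the curves of $L$ run from the center to the spokes they must meet. If $\chi$ is stretchable, one link per curve suffices for $G_2$. Otherwise more than $k$ are needed.
\end{proof}

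\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Goodman, Pollack, and Sturmfels~\cite{GPS} proved that there are configurations of $n$ points in general position, with $n$ arbitrarily large, such that every integer configuration with the same orientations has a coordinate of absolute value $2^{2^{\Omega(n)}}$. Label such a configuration by abscissa, after a generic rotation, and let $\chi$ record its orientations. Take the unit segment graph $G_2$ for $k=n^{30}$.

Suppose that $G_2$ is represented by $k$-polygons whose triangles have integer coordinates of absolute value at most $\Gamma$, where $\Gamma\ge2$. Call a rational number \emph{small} if its numerator and denominator are at most $\Gamma^{O(1)}$ in absolute value, with an absolute constant in the exponent.

When choosing the polylines for (M3), we may use vertices of intersections of two triangles as the endpoints of all links within $S_p$. Only these links can meet a polygon $K_\ell$, and passing to a simple subarc does not change their supporting lines. Hence all lines and transversals of the resulting drawing of $\Pi$ have small coefficients.

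The numbers $t_i$ in Lemma~\ref{lem:cable}(a), and then the coordinates $x_i,y_i$ in Lemma~\ref{lem:system}, are each obtained from these coefficients by boundedly many arithmetic operations. So they are small too. Clearing denominators gives an integer realization of $\chi$ with coordinates at most $\Gamma^{O(n)}$. Therefore $\Gamma\ge2^{2^{\Omega(n)}}$, and the claim follows since $N=O(n^{2967})$.
\end{proof}

\end{document}
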